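\documentclass[10pt,letterpaper,twocolumn]{article}

\usepackage[margin=1in,columnsep=0.23in]{geometry}
\usepackage[american]{babel}
\usepackage{natbib,mathtools,booktabs,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Faster Quantum Algorithms for Learning Bayesian Networks\\ with Arbitrary Parent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian network structure learning (BNSL), one picks a parent set for each of $n$ nodes so that the graph is acyclic and the sum of the local scores is maximized. Known quantum algorithms beat the classical base $2$ only if the number of potential parent sets is limited and a quantum random access memory (QRAM) is available. We show that neither assumption is needed. For arbitrary local scores, we solve BNSL in time $O(1.8^n)$ with QRAM and in time $O(1.921^n)$ without it. For subexponentially many parent sets, we lower the best known base from $1.784$ to $1.75$, using no QRAM; this bound extends to general vertex ordering problems. We also prove that a quadratic speedup is impossible for arbitrary scores: every quantum algorithm must evaluate them $\Omega(1.42^n)$ times.
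\end{abstract}

\section{Introduction}

Score-based learning of a Bayesian network starts from a local score for each node and each choice of its parents. The task, called \emph{Bayesian network structure learning} (BNSL), is to combine these choices into a directed acyclic graph (DAG) with the largest total score. On $n$ nodes, dynamic programming does this in time $O(2^n n^2)$ \citep{Ott04,Silander06}.

\citet{Harviainen23} showed that quantum computers can do better when the number $F$ of potential parent sets is not too large. Their first algorithm invokes the vertex ordering algorithm of \citet{Ambainis19} and takes time $O(1.817^n\sqrt F)$. Their second searches over the partial orders of \citet{Koivisto10} and takes time $O(1.982^n)$, provided that $F=O(1.453^n)$ and the potential parent sets are closed under inclusion. Both use a \emph{quantum random access memory} (QRAM). They left three questions about quantum algorithms open. Is there a speedup with no bound on $F$? Is there one without QRAM? Can the time be brought close to $2^{n/2}$?

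Ordering problems have since seen rapid progress. \citet{Ameli26} and \citet{DallantKozma26} replaced partial orders by general set systems, and \citet{Andoni26} found essentially optimal ones. By quantum search over such systems, \citet{Dallant26} solved vertex ordering problems in time $O(1.784^n)$. For BNSL this gives $O(1.784^n\sqrt F)$, to our knowledge the best bound so far for small $F$. \citet{Miyamoto26} reached $O(1.71^n)$ for the traveling salesman problem and some of its relatives, but that algorithm needs the optimal order of a segment to depend only on the nodes in the segment, which fails for BNSL. These quantum algorithms are all stated in the QRAM model, as are the time--space tradeoffs of \citet{Caroppo26}.

We improve the bounds for every $F$ and answer the first two questions in the affirmative. Our main result is that BNSL can be solved in time $O(1.8^n)$ with QRAM, whatever the potential parent sets are. This is below even the bound that Harviainen et al.\ obtained for subexponential $F$. Without QRAM, we achieve $O(1.921^n)$ for arbitrary scores and $O(1.75^n)$ for subexponential $F$. Table~\ref{tab:results} collects the bounds.

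\begin{table}[t]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
 & Previous & \multicolumn{2}{c}{This paper}\\
Parent sets & QRAM & QRAM & No QRAM\\
\midrule
$2^{o(n)}$ & $1.784$ & $1.75$ & $1.75$\\
$O(1.453^n)$, closed & $1.982$ & $1.8$ & $1.921$\\
Arbitrary & $2$ & $1.8$ & $1.921$\\
\bottomrule
\end{tabular}
\caption{Bases of the running time for BNSL. The evaluation of a local score counts as one step.}
\label{tab:results}
\end{table}

Two ideas underlie the algorithms. First, we do not guess a set system for the whole order at once. We guess just enough to dispose of a constant fraction of the nodes, and then recurse on the rest. Second, we find best parent sets for many sets of predecessors simultaneously. To this end, we write every parent set as the intersection of two members of a small family. Quantum search over pairs then costs no more than reading the family.

The third question has a negative answer when the scores are arbitrary. We prove, with no complexity hypothesis, that $\Omega(1.42^n)$ quantum queries to the scores are necessary; note that $\sqrt2<1.415$.

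Section~\ref{se:pr} fixes the notation and the computational model. Section~\ref{se:shrink} develops the recursion and applies it to small $F$, and Section~\ref{se:batch} treats arbitrary parent sets. We prove the lower bound in Section~\ref{se:lower} and list what remains open in Section~\ref{se:cm}.

\section{Preliminaries}\label{se:pr}

Logarithms are in base $2$, and $h$ is the binary entropy function. We use the estimates
\[
 2^{m h(k/m)}/(m+1)\le \tbinom mk\le 2^{m h(k/m)}
\]
and the tangent bound, valid for $0<\xi<1$,
\[
 h(x)\le h_\xi(x):=-x\log\xi-(1-x)\log(1-\xi)\,.
\]

\subsection{Orders and the BNSL Problem}

Let $N$ be a set of $n$ nodes. For $i\in N$ and $J\subseteq N\setminus\{i\}$, the \emph{local score} $s_i(J)$ is either $-\infty$ or an integer of $\poly(n)$ bits. The sets with a finite score are the \emph{potential parent sets}, and $F$ is their total number over all nodes. We seek a DAG on $N$ whose parent sets $A_i$ maximize $\sum_i s_i(A_i)$.

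For a linear order $L$, let $L_i$ be the set of predecessors of $i$. Given a function $f$, put
\[
 \opt(S):=\max_{L}\sum_{i\in S}f(L_i,i)\,,
\]
where $L$ runs over the linear orders on $S$. The \emph{vertex ordering problem} is to compute $\opt(N)$. Since every DAG has a topological order, BNSL is the special case
\begin{equation}\label{eq:f}
 f(S,i):=\max_{J\subseteq S}s_i(J)\,.
\end{equation}
We describe only how to compute the optimal value. An optimal order is obtained by appending to each value the sequence of nodes that produced it. From the order, quantum search recovers the parent sets in time $2^{n/2}\poly(n)$.

\subsection{Circuits and QRAM}

An algorithm \emph{without QRAM} is a uniform quantum circuit whose gates each act on a constant number of qubits. Its time is the number of gates. An algorithm \emph{with QRAM} may also read and write a memory cell at an address in superposition, and can thus run random-access programs coherently. This is the model of \citet{Harviainen23} and \citet{Dallant26}.

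Unless stated otherwise, the scores are supplied by a unit-cost gate that evaluates $s_i(J)$ given $i$ and $J$. If the scores are computed from data by a circuit, its size multiplies the running time. If they are listed explicitly, then QRAM implements the gate by binary search, after sorting the list once in time $F\,\poly(n)$.

\subsection{Quantum Maximization}

We need maximum finding \citep{Durr96} in the following form.

\begin{lemma}[\citealp{Brassard02,Apeldoorn20}]\label{lem:amp}
Let $A$ be a time-$T$ quantum algorithm that outputs an integer of $\poly(n)$ bits, and let $p>0$. There is an algorithm $A'$ with running time $T p^{-1/2}\poly(n)$ such that, on every input and for every $v$,
\begin{enumerate}[(a)]
\item $A'$ only outputs values that $A$ can output;
\item if $A$ outputs at least $v$ with probability at least $p$, then $A'$ does so with probability at least $1-2^{-n^2}$.
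\end{enumerate}
If $A$ uses no QRAM, neither does $A'$.
\end{lemma}

Indeed, one performs binary search on $v$, testing each threshold by repeated amplitude amplification, with measurements deferred. We call this \emph{amplifying} $A$. When we say that a table of maxima is \emph{computed}, we mean that no entry is ever too large and that all entries are exact with probability $1-2^{-\Omega(n^2)}$.

\section{Shrinking the Node Set}\label{se:shrink}

We construct the order from its last node to its first, using the recurrence
\begin{equation}\label{eq:dp}
 g(S)=\max_{i\notin S}\big\{g(S\cup\{i\})+f(S,i)\big\}\,.
\end{equation}
Starting from $g(N)=0$, it gives $g(\emptyset)=\opt(N)$. The tables grow as nodes are deleted. Before they become too large, we guess a set $Q$ of nodes that have been deleted already or will be deleted soon. We then follow only the sets $S$ that agree with the guess. Once $Q$ is exhausted, we face the same situation on fewer nodes.

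To cover all our applications at once, we make the cost of evaluating $f$ a parameter. For disjoint $P,Q\subseteq N$, a set $S\subseteq P\cup Q$ has \emph{type} $(x,y)$ if $|Q\setminus S|=x|Q|$ and $|P\setminus S|=y|P|$. A continuous function $\psi$ on $[0,1]$ with $h\le\psi\le1$ is a \emph{batch exponent} if, given lists of $P$ and $Q$, the values $f(S,i)$ for all $S$ of type $(x,y)$ and all $i\notin S$ can be computed in time
\[
 2^{|Q|\psi(x)+|P|\psi(y)+o(n)}\,.
\]

A \emph{schedule} consists of rationals $\theta,\alpha\in(0,1)$ and a polygonal path in $[0,1]^2$ with distinct rational vertices $(x_0,y_0),\ldots,(x_r,y_r)$. The path is nondecreasing in both coordinates and satisfies
\[
 \theta x_0+(1-\theta)y_0=\alpha\,,\qquad (x_r,y_r)=(1,\alpha)\,.
\]
With $x_{-1}=y_{-1}=0$, define for $l=0,\ldots,r$
\begin{align*}
 u_l&:=\theta(x_l-x_{l-1})\,,\\
 v_l&:=(1-\theta)(y_l-y_{l-1})\,,\\
 e_l&:=(u_l+v_l)\,h\big(u_l/(u_l+v_l)\big)\,,
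\end{align*}
and put $I:=h(\theta)-\sum_l e_l$.

Two-class set systems described by such a path, and the quantity $I$, come from \citet{Ameli26} and \citet{Andoni26}. \citet{Miyamoto26} applies one such system to a part of a tour. What we add is the recursion, together with a gradual way of guessing that makes QRAM unnecessary.

\begin{proposition}\label{prop:shrink}
Let $\psi$ be a batch exponent. Suppose a schedule and a constant $c$ satisfy
\begin{enumerate}[(i)]
\item $\psi(y)\le c$ for all $y\le\alpha$;
\item $\frac{\theta}{1-\theta}\psi(x)+\psi(y)\le c$ for all $(x,y)$ on the path;
\item $I\le 2c\theta$.
\end{enumerate}
Then, for every $\epsilon>0$, $\opt(N)$ can be computed in time $O(2^{(c+\epsilon)n})$. QRAM is needed only if the batch evaluations need it.
\end{proposition}

\begin{proof}
Fix a large constant $K$. The recursion will have constant depth, so by adding constantly many dummy nodes, which do not affect any score, we may assume that all set sizes below are integers.

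A \emph{subproblem} consists of a list $U$ of $m$ nodes and a table $g$ on the subsets of $U$ of size $(1-\alpha)m$. Its \emph{value} is $\max_S\{g(S)+\opt(S)\}$. By (i), running \eqref{eq:dp} for $\alpha n$ layers takes time $2^{cn+o(n)}$. This yields a subproblem with $U=N$ and value $\opt(N)$. A subproblem with $m\le\epsilon n/3$ is solved directly by \eqref{eq:dp} in time $O(2^{\epsilon n/2})$.

Consider a larger subproblem. For the analysis, fix a maximizing set $S^*$ and an optimal order on it. List the nodes of $U\setminus S^*$ first, and then those of $S^*$ from last to first. Cut this list into consecutive segments $Z_0,\ldots,Z_r$ of sizes $(u_l+v_l)m$ and a remainder $Z_{r+1}$. Note that $Z_0=U\setminus S^*$. Cut each of these $r+2$ segments further into $K$ consecutive \emph{pieces} of equal size. The algorithm has three steps.

\emph{Step 1.} Partition $U$ at random into $K$ blocks of equal size. The partition is \emph{good} if each block contains a $1/K$ fraction of each piece. This happens with probability at least $1/\poly(n)$. Keep only the entries $g(S)$ for which $S$ misses an $\alpha$ fraction of each block.

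\emph{Step 2.} For $b=1,\ldots,K$, draw a random subset $Q_b$ of size $\theta m/K$ from block $b$. Keep only the entries for which $S$ misses an $x_0$ fraction of $Q_b$ and a $y_0$ fraction of the rest of the block. The draw is \emph{good} if, within the block, $Q_b$ contains a $u_l/(u_l+v_l)$ fraction of every piece of $Z_l$, for each $l\le r$. Counting such subsets shows that, given a good partition, each draw is good with probability at least $2^{-Im/K}/\poly(n)$. Good choices never discard $g(S^*)$.

The sets that remain after draw $b$ form a product over the blocks. By (i), (ii), and $h\le\psi$, the first $b$ factors have size at most $2^{(1-\theta)cm/K}$ and the others at most $2^{cm/K}$. The table therefore has at most
\begin{equation}\label{eq:size}
 2^{cm(1-\theta b/K)}
\end{equation}
entries.

\emph{Step 3.} Let $Q:=\bigcup_b Q_b$ and $P:=U\setminus Q$. Continue \eqref{eq:dp} from the remaining entries, but only through the sets $S\subseteq U$ for which $(|Q\setminus S|,|P\setminus S|)$ is, in both coordinates, within $m/K$ of $(x|Q|,y|P|)$ for some $(x,y)$ on the path. Treat all other entries as $-\infty$. The entries of type $(1,\alpha)$ form a subproblem on $P$. Solve it recursively and return the result.

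The new subproblem never has a larger value than the old one. If all choices are good, then deleting nodes in the listed order leads, at the end of each piece of $Z_1,\ldots,Z_r$, to a set whose type lies on the path. As a piece has at most $m/K$ nodes, Step~3 visits all the intermediate sets too, and the two values are equal.

We amplify the $K+1$ random choices in a nested fashion: the algorithm amplified for one choice makes that choice, filters the table, and calls the amplified algorithm for the next choice. By Lemma~\ref{lem:amp} and induction from the inside out, this computes the value of the subproblem.

By (iii), the work following draw $b$ is repeated at most $2^{c\theta mb/K}\poly(n)$ times. It reads the table left by the previous choice, so by \eqref{eq:size} all the filtering takes time $2^{cm(1+\theta/K)}\poly(n)$. For $K$ large enough, (ii) and the uniform continuity of $\psi$ bound one run of the recurrence in Step~3 by $O(2^{(1-\theta)cm+\epsilon n/2})$. Hence the time $T(m)$ for a subproblem is at most
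\[
 \poly(n)\Big(2^{cm+\epsilon n/2}+2^{c\theta m}\,T\big((1-\theta)m\big)\Big)\,.
\]
Since the depth is constant, $T(n)=O(2^{(c+\epsilon)n})$.

It remains to avoid QRAM. Index the tables by sets of \emph{positions} in the list $U$. Implement each random choice as a random permutation of positions, so that the blocks and the sets $Q_b$ occupy fixed positions. The family of indices to be kept is then fixed in advance. To filter a table, tag each entry with its permuted index and a bit telling whether it is kept, and sort by the tags using the network of \citet{Batcher68}. This costs $\poly(n)$ gates per entry and moves every kept entry to a predetermined register; sorting networks serve a similar purpose in \citet{Beals13}. Finally, the wiring of \eqref{eq:dp} depends only on positions. The names of the nodes enter only as inputs to the batch evaluations.
\end{proof}

\begin{table}[t]
\centering\small
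\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}rllllll@{}}
\toprule
$l$ & $x_l$ & $y_l$ & $\xi_l$ & $\eta_l$ & Bound & $e_l$\\
\midrule
0 & .5856 & .0221 & & & & .0745\\
1 & .641 & .0266 & .61 & .024 & .8072 & .0123\\
2 & .702 & .0349 & .67 & .031 & .8073 & .0192\\
3 & .762 & .0476 & .73 & .041 & .8073 & .0251\\
4 & .817 & .0648 & .79 & .056 & .8072 & .0292\\
5 & .867 & .0869 & .84 & .075 & .8073 & .0322\\
6 & .912 & .1155 & .89 & .1 & .8072 & .0351\\
7 & .947 & .1477 & .93 & .132 & .8073 & .0327\\
8 & .974 & .1831 & .96 & .165 & .8073 & .0295\\
9 & .992 & .2187 & .984 & .2 & .8067 & .0232\\
10 & 1 & .2456 & .997 & .24 & .8073 & .0125\\
11 & 1 & .2475 & & & .8073 & 0\\
\bottomrule
\end{tabular}
\caption{A schedule with $\theta=2/5$ and $\alpha=0.2475$. The bounds are rounded up and the $e_l$ down.}
\label{tab:few}
\end{table}

If $f$ is evaluated at unit cost, then $h$ itself is a batch exponent. Take the schedule in Table~\ref{tab:few} and $c:=0.8073$. Condition (i) holds because $h(0.2475)<c$. On the edge that ends at vertex $l\le10$, the left side of (ii) is at most the affine function $\frac23h_{\xi_l}(x)+h_{\eta_l}(y)$. The column ``Bound'' gives the larger of its values at the two ends of the edge. On the last edge $x=1$, and (ii) reduces to (i). Finally,
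\[
 I\le 0.9710-0.3255=0.6455<2c\theta\,.
\]
As $c<\log1.75=0.80735\ldots$, there is room to absorb polynomial factors. For BNSL, we evaluate \eqref{eq:f} by scanning the list of potential parent sets or, with QRAM, by quantum search over it. We have proved:

\begin{theorem}\label{thm:few}
If $f$ has a circuit of size $T$, the vertex ordering problem can be solved with bounded error in time $O(1.75^n\,T)$ without QRAM. BNSL with explicitly listed scores can be solved in time $O(1.75^nF)$ without QRAM and in time $O(1.75^n\sqrt F)$ with QRAM.
\end{theorem}

\section{Maximizing over Parent Sets}\label{se:batch}

With arbitrary scores, a single evaluation of \eqref{eq:f} may take $2^{|S|/2}$ queries, so the sets in a batch must share their work. Fix a node $i$. Write $s:=s_i$, with $s(J):=-\infty$ if $i\in J$, and $f(S):=\max_{J\subseteq S}s(J)$.

Split $P$ and $Q$ into $O(\sqrt n)$ blocks of at most $\sqrt n$ nodes each. A \emph{product family} is given by a nonempty family of subsets of each block, and consists of all unions of one member per block. There are $2^{o(n)}$ ways to prescribe the size of $S$ in every block. It thus suffices to compute $f$ on the product family $\cS$ of all sets with prescribed sizes. We may lose a factor $\poly(n)$ per block, since this amounts to $2^{o(n)}$ overall.

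We move between product families by the method of \citet{Yates37}.

\begin{lemma}\label{lem:yates}
Let $\cA$ and $\cA'$ be product families. A classical circuit of size $2^{o(n)}(|\cA|+|\cA'|)$ takes a table on $\cA$ and returns, for every member of $\cA'$, the maximum over its subsets in $\cA$. The same holds for the minimum over supersets.
\end{lemma}

\begin{proof}
Replace the factors of $\cA$ by those of $\cA'$ one block at a time. Each new entry is the maximum (or minimum) of at most $2^{\sqrt n}$ old ones. If the blocks whose factor shrinks are treated first, no table is larger than $\max\{|\cA|,|\cA'|\}$.
\end{proof}

\subsection{Searching over Intersections}

Put $w:=\sqrt2-1$ and
\[
 \psi_1(y):=\inf_{t\ge w}\big\{\log(1+t)-y\log t\big\}\,.
\]
This function is concave. It equals $\frac12+y\log(1+\sqrt2)$ for $y\le1-1/\sqrt2$ and $h(y)$ otherwise.

\begin{lemma}\label{lem:pairs}
Let $B$ be a set of size $d\ge1$ and let $0\le k\le d$. There is a family of $O(d)\,2^{d\psi_1(1-k/d)}$ subsets of $B$, each of size at most $k$, with the following property: whenever $J\subseteq S\subseteq B$ and $|S|=k$, the family has members $M,M'\subseteq S$ with $M\cap M'=J$. It can be found in expected time $2^{O(d)}$.
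\end{lemma}

\begin{proof}
Form a \emph{sample} by including each set $M$ with $|M|\le k$ independently with probability $w^{k-|M|}$. For every $t\ge w$, its expected size is at most
\[
 \sum_{j\le k}\tbinom dj t^{k-j}\le(1+t)^d\,t^{-(d-k)}\,,
\]
and so it is at most $2^{d\psi_1(1-k/d)}$.

Fix $J\subseteq S$, and put $Z:=S\setminus J$ and $z:=|Z|$. Take two independent samples. Let $X$ count the pairs $(D,D')$ with $D\cup D'=Z$ for which $S\setminus D$ is in the first sample and $S\setminus D'$ in the second. Since $(1+w)^2=2$,
\[
 \E X=(2w+w^2)^z=1\,.
\]
In $\E X^2$, the terms where the two pairs agree in both components contribute $1$. Those where they agree in neither contribute at most $1$. Those where they agree only in the first component contribute at most
\[
 \sum_{D\subseteq Z}w^{|D|}\big(w^{z-|D|}(1+w)^{|D|}\big)^2=(2w+w^2)^z=1\,,
\]
and likewise for the second. Therefore $\Pr(X>0)\ge(\E X)^2/\E X^2\ge1/4$.

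The union of $16d$ samples thus fails for some $(J,S)$ with probability at most $3^d(3/4)^{8d}<1/3$. With probability at least $1/2$, its size is at most twice its expectation. We resample until both requirements are met.
\end{proof}

Let $\cM$ be the product of these families over the blocks. If the members of $\cS$ have type $(x,y)$, then by concavity
\[
 |\cM|\le 2^{|Q|\psi_1(x)+|P|\psi_1(y)+o(n)}\,.
\]
For all $J\subseteq S\in\cS$ there are $M,M'\in\cM$ with $M,M'\subseteq S$ and $M\cap M'=J$. Taking $J=S$ shows that $\cS\subseteq\cM$.

The plan is to assign each member of $\cM$ to just one superset $S$, and to let $S$ search the intersections of the members it receives. Random subsampling, in the spirit of \citet{Clarkson95}, keeps the number of solutions to each search small.

\begin{proposition}\label{prop:qram}
With QRAM, $\psi_1$ is a batch exponent for BNSL.
\end{proposition}

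\begin{proof}
We compute $f$ on $\cS$ in time $2^{o(n)}|\cM|$. Shift the finite scores to be positive and represent $-\infty$ by $0$. Doubling the maxima of $\lfloor s/2\rfloor$ gives a table $\hat f$ with
\begin{equation}\label{eq:inv}
 \hat f\le f\le\hat f+1\,.
\end{equation}
By recursion on the number of bits, it suffices to raise such a table to $f$.

Say that $J$ \emph{improves} $S\in\cS$ if $J\subseteq S$ and $s(J)>\hat f(S)$. By \eqref{eq:inv}, all the sets that $J$ improves have the same entry, $s(J)-1$, and the other supersets of $J$ have larger entries.

Put $\kappa:=n^2$. Draw $\kappa$ independent hash functions from node sets to $\{0,1\}$, each uniform and $\kappa$-wise independent; for example, take one bit of a random polynomial of degree less than $\kappa$ over $\mathrm{GF}(2^n)$. Let $\cJ_l$ consist of the sets on which the first $l$ functions vanish. By a union bound, the following hold with probability $1-2^{-\Omega(n^2)}$. First, $\cJ_\kappa$ is empty. Second, whenever $S\in\cS$ has at least $\kappa$ subsets in $\cJ_l$, one of the $\kappa$ highest-scoring ones (with ties broken lexicographically) is in $\cJ_{l+1}$. Assume both.

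We run phases $l=\kappa-1,\ldots,0$. The goal of phase $l$ is that no member of $\cJ_l$ improves any set; for $l=0$ this means $\hat f=f$. During phase $l$ no member of $\cJ_{l+1}$ improves any set, so each $S$ is improved by fewer than $\kappa$ members of $\cJ_l$. A phase repeats the following round $6\kappa(n+1)$ times.
\begin{enumerate}
\item Order $\cS$ uniformly at random. For each $M\in\cM$, find its \emph{owner}: the superset in $\cS$ with the smallest entry $\hat f$, with ties broken by the random order.
\item For each $S\in\cS$, find all the distinct sets $J\in\cJ_l$ that improve $S$ and equal $M\cap M'$ for some $M,M'$ owned by $S$.
\item Let each $M\in\cM$ record the best score among the sets $J\subseteq M$ found by its owner. Raise each $\hat f(S)$ to the best record of its subsets in $\cM$, if that is larger.
\end{enumerate}
The rounds preserve \eqref{eq:inv}. Steps 1 and 3 take time $2^{o(n)}|\cM|$ by Lemma~\ref{lem:yates}. If $S$ owns $R_S$ sets, then Step~2 requires at most $\kappa$ quantum searches over $R_S^2$ pairs, each excluding the sets already found. This takes time $R_S\,\poly(n)$, and $\sum_SR_S=|\cM|$.

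It remains to show that the phase reaches its goal. Fix $J\in\cJ_l$. For $M\in\cM$ with $M\supseteq J$, let $V(M)$ be the family of supersets of $M$ that $J$ currently improves. These families can only shrink. If $V(M)$ is nonempty, then the owner of $M$ is the first member of $V(M)$ in the random order.

Suppose all these families have size at most $\Delta$, and consider an $M$ with $|V(M)|>\Delta/2$. For each $S\in V(M)$, choose $M_1,M_2\in\cM$ with $M_1,M_2\subseteq S$ and $M_1\cap M_2=J$. With probability at least $1/(3\Delta)$, the set $S$ comes first in
\[
 V(M)\cup V(M_1)\cup V(M_2)\,.
\]
In that event $S$ owns $M$, $M_1$, and $M_2$. Hence Step~2 finds $J$, the record of $M$ is at least $s(J)$, and Step~3 empties $V(M)$. These events are disjoint for different $S$, so $V(M)$ is emptied with probability at least $1/6$.

After $6\kappa$ rounds, therefore, $|V(M)|>\Delta/2$ has probability at most $e^{-\kappa}$. By a union bound over the at most $4^n$ pairs $(J,M)$, we may then halve $\Delta$. Starting from $\Delta=2^n$, all the families are empty after $n+1$ halvings. Since $\cS\subseteq\cM$, no member of $\cJ_l$ then improves any set.
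\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}rlllll@{}}
\toprule
$l$ & $x_l$ & $y_l$ & $\xi_l$ & Bound & $e_l$\\
\midrule
0 & .819 & .182 & & & .2689\\
1 & .9 & .209 & .85 & .8466 & .0318\\
2 & .972 & .247 & .94 & .8475 & .0340\\
3 & 1 & .271 & .99 & .8475 & .0157\\
4 & 1 & .273 & & .8472 & 0\\
\bottomrule
\end{tabular}
\caption{A schedule with $\theta=1/7$ and $\alpha=0.273$, rounded as in Table~\ref{tab:few}.}
\label{tab:any}
\end{table}

We now apply Proposition~\ref{prop:shrink} with $\psi_1$, the schedule in Table~\ref{tab:any}, and $c:=0.8478$. Condition (i) holds because $\psi_1(0.273)<0.8472$. On the edge that ends at vertex $l\le3$, the left side of (ii) is at most
\[
 \tfrac16h_{\xi_l}(x)+\tfrac12+y\log(1+\sqrt2)\,,
\]
and the table gives the larger of its two endpoint values. On the last edge, (ii) again reduces to (i). Moreover,
\[
 I\le0.5917-0.3504=0.2413<2c\theta\,.
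\]
Since $c<\log1.8=0.84799\ldots$, we obtain our main result.

\begin{theorem}\label{thm:main}
BNSL with arbitrary local scores can be solved with bounded error in time $O(1.8^n)$ with QRAM.
\end{theorem}

\subsection{Dispensing with QRAM}

The searches above run over lists that depend on the input, and so they need QRAM. Without it, we search fixed families of sets instead. These are closely related to the separating collections of \citet{Fomin16}.

Put $a:=0.58$ and $b:=0.3895$. Define $\psi_2(y):=h(y)$ for $y\ge1/2$, and otherwise
\[
 \psi_2(y):=\min\{1,\,-(1-y)\log a-y\log b\}\,.
\]
This function is continuous, and it is at least $h$ because $a+b\le1$.

\begin{proposition}\label{prop:noqram}
Without QRAM, $\psi_2$ is a batch exponent for BNSL.
\end{proposition}

\begin{proof}
At the cost of a factor $2^{o(n)}$, prescribe also the size of $J$ in each block. Consider a block of size $d$ in which $J$ and $S$ have sizes $j\le k$. We will choose a number $r$ and a family of $R$ subsets of size $r$ such that every such pair $J\subseteq S$ has a member $M$ with $J\subseteq M\subseteq S$. Call $R\binom rj^{1/2}$ the \emph{cost} of the block.

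For each member of the product family, maximize $s$ over its subsets of the prescribed sizes using Lemma~\ref{lem:amp}. Then pass the results to $\cS$ using Lemma~\ref{lem:yates}. Up to a factor $2^{o(n)}$, the time is $|\cS|$ plus the product of the costs. We bound this product over the blocks of $P$; the argument for $Q$ is the same.

One option is to take $r=j$ and all $j$-subsets in every block. The product is then at most the number of subsets of $P$ of size at most $(1-y)|P|$. This is at most $2^{|P|}$, and at most $2^{h(y)|P|}$ if $y\ge1/2$.

For the other option, put $\delta:=a-b$ and $\mu:=\sqrt{a^2+\delta^2}$. Our constants satisfy $\mu+b\le1$. By the binomial theorem, some $r$ with $j\le r\le k$ satisfies
\[
 \tbinom{k-j}{r-j}\delta^{r-j}b^{k-r}\ge a^{k-j}/(d+1)\,,
\]
and we also have
\[
 \tbinom dr\mu^rb^{d-r}\le1\,,\qquad \tbinom rj a^{2j}\delta^{2(r-j)}\le\mu^{2r}\,.
\]
Each of the at most $3^d$ pairs $J\subseteq S$ is served by $\binom{k-j}{r-j}$ of the $\binom dr$ sets of size $r$. Greedy covering therefore gives $R=O(d)\binom dr/\binom{k-j}{r-j}$. By the three inequalities, the cost is $O(d^2)\,a^{-k}b^{-(d-k)}$. The product over the blocks of $P$ is $2^{o(n)}a^{-(1-y)|P|}b^{-y|P|}$, as required.
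\end{proof}

Here a very simple schedule suffices: we guess only nodes that have already been deleted. Let $\alpha:=0.271$, let $\theta$ be small, and take the single edge from $\big(1,\frac{\alpha-\theta}{1-\theta}\big)$ to $(1,\alpha)$. Put $c:=0.94184$. Conditions (i) and (ii) hold because $\psi_2(\alpha)<0.9416$ and $\psi_2(1)=0$. As $\theta\to0$,
\[
 \frac I{2\theta}=\frac{h(\theta)-\alpha h(\theta/\alpha)}{2\theta}\to\frac12\log\frac1\alpha<0.94182\,,
\]
so (iii) holds for a small enough rational $\theta$. Finally, $c<\log1.921=0.94185\ldots$

\begin{theorem}\label{thm:noqram}
BNSL with arbitrary local scores can be solved with bounded error in time $O(1.921^n)$ without QRAM.
\end{theorem}

\section{Query Lower Bound}\label{se:lower}

Hiding a single good parent set shows that a classical algorithm needs $\Omega(2^n)$ queries to the scores and a quantum algorithm $\Omega(2^{n/2})$. To go beyond the latter, we reduce from a problem that is harder than unstructured search.

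An instance of \textsc{Hidden Claw} consists of $k$ pairs of arrays, each pair having a left and a right array. An array consists of $\ell$ groups of $m$ cells. In each group, one cell holds a label from $\{1,\ldots,2\ell\}$ and the others are blank. A \emph{claw} is a left cell and a right cell of the same pair that hold the same label. The task is to decide whether there is a claw.

\begin{proposition}\label{prop:claw}
\textsc{Hidden Claw} requires $\Omega(\sqrt{km}\,\ell^{2/3})$ quantum queries to the cells.
\end{proposition}

\begin{proof}
This combines known results. Element distinctness on $2\ell$ items with $2\ell$ possible values requires $\Omega(\ell^{2/3})$ queries \citep{Aaronson04,Ambainis05}. Splitting the items at random into two arrays gives the same bound for the case $k=m=1$. Quantum query complexity equals the general adversary bound up to a constant factor \citep{Lee11}. Hiding each item among $m$ cells multiplies the latter by $\Omega(\sqrt m)$, by the composition theorem of \citet{Brassard19} for the function pSEARCH. Taking the disjunction of $k$ instances multiplies it by $\Omega(\sqrt k)$ \citep[Lemma~5.2]{Lee11}.
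\end{proof}

\begin{theorem}\label{thm:lower}
Every bounded-error quantum algorithm for BNSL makes $\Omega(1.42^n)$ queries to the local scores, even if all finite scores are in $\{0,1,2,3\}$.
\end{theorem}

\begin{proof}
Let $n$ be a large multiple of $200$, and take an instance of \textsc{Hidden Claw} with
\[
 k=2^{0.665n}\,,\quad \ell=2^{0.075n}\,,\quad m=2^{0.25n}\,.
\]
We first map cells and labels to random subsets of an $n$-element set $U$. We then add $o(n)$ nodes and define scores such that, with probability $1-o(1)$, the optimum reveals whether there is a claw. Finally, we simulate each query to the scores by $2^{o(n)}$ queries to the cells.

\emph{The random sets.} Independently for each pair of arrays, partition $U$ at random into sets $C,D,E$ of sizes $0.54n$, $0.14n$, $0.32n$. Assign to the labels $\lambda$ distinct random sets $V_\lambda\subseteq D$ of size $0.02n$; there are more than $2^{0.08n}\ge2\ell$ such sets. Call $C\cup V_\lambda$ the \emph{hub} of this pair and label. We count hubs with multiplicity, so there are $2k\ell$ of them.

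Independently for each cell, draw a \emph{key} $J$ as follows. If the cell holds a label $\lambda$, it also gets a \emph{target} $S\supseteq J$.
\begin{itemize}
\item For a left cell, draw $J\subseteq A\subseteq C$ with $|J|=0.46n$ and $|A|=0.49n$. Put $S:=A\cup V_\lambda$.
\item For a right cell, draw $A\subseteq C$ and $B\subseteq E$ with $|A|=0.51n$ and $|B|=0.04n$. Put $J:=A\cup B$ and $S:=C\cup B\cup V_\lambda$.
\end{itemize}
All the draws are uniform and do not depend on the contents of the cells. Left targets, hubs, and right targets have sizes $0.51n$, $0.56n$, and $0.6n$. Among the hubs of its own pair, a target is comparable under inclusion to the hub of its label and to no other.

Call a set \emph{clean} if it is comparable to exactly one of the $2k\ell$ hubs. \emph{Discard} every cell whose key is shared by another cell on the same side, in any pair.

The entropy estimates give the following counts on both sides. A key is uniform over at least $\binom n{0.55n}\ge2^{0.992n}$ sets. Given the partition of its pair, it is uniform over at least $\binom{0.54n}{0.08n}\ge2^{0.326n}$ sets; on the right, the count is $\binom{0.54n}{0.03n}\binom{0.32n}{0.04n}\ge2^{0.34n}$. A set of target size has at most $\binom{0.6n}{0.05n}\le2^{0.249n}$ subsets of key size. We derive two facts, each holding with probability $1-o(1)$.

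(a) \emph{The two cells of any fixed claw are not discarded, and their targets are clean.} A given cell is discarded with probability at most
\[
 \ell m\,2^{-0.326n}+k\ell m\,2^{-0.992n}=o(1)\,.
\]
A hub of another pair is uniform and independent of the target. It is comparable to a left or a right target with probability
\[
 \tbinom{0.56n}{0.51n}\big/\tbinom n{0.51n}\quad\text{or}\quad\tbinom{0.6n}{0.56n}\big/\tbinom n{0.56n}\,,
\]
respectively. Both are below $2^{-0.75n}$, whereas $k\ell=2^{0.74n}$.

(b) \emph{On each side, every set $X$ of target size contains the keys of at most $r:=10^6$ nonblank cells.} Put $t:=1000$. The probability that $X$ contains the keys of $t$ nonblank cells of a given array is at most
\[
 \big(\ell\,2^{(0.249-0.326)n}\big)^t=2^{-2n}\,.
\]
The probability that it contains such a key from each of $t$ different arrays is at most
\[
 \big(k\ell\,2^{(0.249-0.992)n}\big)^t=2^{-3n}\,.
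\]
A union bound over the sets $X$ and the arrays proves (b).

\emph{The scores.} Split $U$ into $\lceil\log n\rceil$ nearly equal parts. For each side and each union $W$ of $r$ parts, introduce a \emph{checker} node. Its potential parent sets are the sets
\[
 J\cup(S\cap W)\,,
\]
where $J$ and $S$ are the key and the target of a nonblank, nondiscarded cell on that side. There are $o(n)$ checkers.

Introduce also three nodes $z_1,z_2,z_3$, whose potential parent sets are as follows.
\begin{itemize}
\item For $z_1$: all left checkers and a clean set $X_1\subseteq U$ of size $0.51n$.
\item For $z_2$: the node $z_1$ and a hub $X_2$.
\item For $z_3$: the node $z_2$, all right checkers, and a clean set $X_3\subseteq U$ of size $0.6n$.
\end{itemize}
All the parent sets so far have score $0$. Each $u\in U$ has the parent set $\emptyset$ with score $0$, and the parent sets $\{z_j\}$ with score $j$ for $j=1,2,3$. Rewarding nodes for coming late in this way extends a device in the hardness proof of \citet{Harviainen23}.

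We claim that, given (a) and (b), some DAG has score at least $1.33n$ if and only if there is a claw.

Suppose there is a claw. Let $X_1\subseteq X_2\subseteq X_3$ be its left target, hub, and right target. List the nodes as follows: $X_1$, the left checkers, $z_1$, $X_2\setminus X_1$, $z_2$, $X_3\setminus X_2$, the right checkers, $z_3$, and $U\setminus X_3$. By (a), every node has a potential parent set among its predecessors. The best choices score $\sum_j(n-|X_j|)=1.33n$ in total.

Conversely, take a topological order of a DAG with score at least $1.33n$. Let $X_j$ be the subset of $U$ chosen by $z_j$, and $Y_j$ the set of nodes of $U$ that precede $z_j$. Then $X_j\subseteq Y_j$ and $Y_1\subseteq Y_2\subseteq Y_3$. The score is at most $\sum_j(n-|Y_j|)$, which forces $X_j=Y_j$ for each $j$. Thus $X_1\subseteq X_2\subseteq X_3$, the left checkers have their parents in $X_1$, and the right checkers have theirs in $X_3$.

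We show that $X_1$ is the target of a left cell. Suppose not. By (b), at most $r$ nonblank left cells have their keys in $X_1$. The target of each has the same size as $X_1$, and so has an element outside $X_1$. Some union $W$ of $r$ parts contains one such element for each of these cells. The left checker for $W$ then has no potential parent set in $X_1$, a contradiction. Likewise, $X_3$ is the target of a right cell. Both targets are clean and comparable to the hub $X_2$, so both cells have the pair and the label of that hub. They form a claw.

\emph{The simulation.} Only the scores of the checkers depend on the contents of the cells. To evaluate the checker for $W$ at a set $J'$, it suffices to read the nondiscarded cells on its side whose keys agree with $J'$ outside $W$. Their keys are distinct, so there are at most $2^{|W|}=2^{o(n)}$ of them.

By Proposition~\ref{prop:claw}, BNSL on $n+o(n)$ nodes therefore requires
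\[
 \sqrt{km}\,\ell^{2/3}\,2^{-o(n)}=2^{0.5075n-o(n)}
\]
queries. Adding isolated nodes covers every number of nodes, and $2^{0.5075}>1.421$.
\end{proof}

\section{Concluding Remarks}\label{se:cm}

When the scores are a black box, BNSL has a polynomial quantum speedup, with or without QRAM, and the speedup is provably less than quadratic. We have not determined the optimal base, which lies between $1.42$ and $1.8$. Our lower bound also relies on exponentially many parent sets. For subexponential $F$, a running time of $2^{n/2+o(n)}$ remains possible.

One might try to close the gap between Theorems~\ref{thm:few} and~\ref{thm:main} by improving Proposition~\ref{prop:qram}, but $\psi_1$ is the best possible batch exponent. Where $\psi_1=h$, it matches the size of the output. For smaller $y$, fix a set $\Lambda\subseteq P$ of about $y|P|/(1-1/\sqrt2)$ nodes. For each $A\subseteq\Lambda$ with $|\Lambda\setminus A|=y|P|$, hide a separate search problem among the sets $J\subseteq P$ with $J\cap\Lambda=A$. The batch solves all of them, and by adversary composition even the parity of the answers takes $2^{|P|\psi_1(y)-o(n)}$ queries. Progress must thus come from choosing the batches differently or from sharing work between them. We do not know whether $\psi_1$ can be attained without QRAM.

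Theorem~\ref{thm:few} may be of interest beyond structure learning. Letting $f$ indicate the edges of a subgraph of the hypercube, it solves the path problem of \citet{Ambainis19} in time $O(1.75^n)$, which improves on \citet{Dallant26} even in the number of queries. Our circuits do, however, use exponentially many qubits and gates between distant qubits, so avoiding QRAM does not by itself make them practical.

\end{document}
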